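\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\IRS}{\mathrm{IRS}}
\newcommand{\Sub}{\mathrm{Sub}}

\title{Direct products of permutation stable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated amenable permutation stable group $G$ such that $G\times H$ is not permutation stable for any non-trivial finitely generated amenable group $H$, not even for $H=\ZZ/2\ZZ$. This settles the amenable case of a question of Becker, Lubotzky and Thom. We also show that every failure of stability in a product of two amenable groups is detected by a finite factor. The construction relies on Weiss approximations of invariant random subgroups.
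\end{abstract}

\maketitle

\section{Introduction}

Given two permutations $\sigma,\tau\in\Sym(n)$, let $d(\sigma,\tau)$ be the proportion of points at which they differ. An \emph{almost-homomorphism} of a group $G$ is a sequence of maps $f_i:G\to\Sym(n_i)$ such that
$$ d\big(f_i(gh),f_i(g)f_i(h)\big)\to 0\quad\forall g,h\in G. $$

\begin{definition}
A finitely generated group $G$ is \emph{permutation stable}, or simply \emph{stable}, if for every almost-homomorphism $f_i$ there are homomorphisms $\rho_i:G\to\Sym(n_i)$ with $d(\rho_i(g),f_i(g))\to0$ for all $g\in G$.
\end{definition}

Finite groups \cite{GR} and abelian groups \cite{AP} are stable. So are virtually polycyclic groups \cite[Corollary 8.2]{BLT}, lamplighter groups \cite{LL1}, B.~H.~Neumann's groups \cite{LL2} and the Grigorchuk group \cite{Zh}. The last four results come from the following criterion, whose terms are recalled in \S\ref{sec:irs}.

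\begin{theorem}[\cite{BLT}]\label{thm:BLT}
For a finitely generated amenable group, stability is equivalent to the co-soficity of all of its invariant random subgroups.
\end{theorem}

Becker, Lubotzky and Thom asked whether a direct product of stable groups is stable. Ioana \cite{Io} showed that the product of $\ZZ$ with a non-abelian free group is not. His proof uses expanders and needs a non-amenable factor, and he points out that the question remains open for amenable groups. The corresponding statement for Hilbert--Schmidt stability is true as soon as one factor is amenable \cite[Corollary D]{IS}. Our main result is that for permutations it fails, whatever the second factor is.

\begin{theorem}\label{thm:main}
There is a finitely generated amenable stable group $G$ such that $G\times H$ is not stable for any non-trivial finitely generated sofic group $H$.
\end{theorem}

Amenable groups are sofic. In particular none of the groups $G\times G$, $G\times\ZZ$ and $G\times\ZZ/2\ZZ$ is stable, and stability does not pass to a group from a subgroup of index two. The group $G$ is (locally finite)-by-$\ZZ$.

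\subsection*{Finite factors}
Our second result shows that finite factors account for all such examples. By a \emph{section} of a group we mean a quotient of a subgroup. The trivial group is allowed.

\begin{theorem}\label{thm:reduction}
Let $G$ and $H$ be finitely generated amenable groups. Assume that $G\times C$ and $H\times C$ are stable for every finite group $C$ which is a section of both $G$ and $H$. Then $G\times H$ is stable.
\end{theorem}

Let $\mathcal{S}$ be the class of finitely generated amenable groups whose product with every finite group is stable.

\begin{cor}\label{cor:class}
The class $\mathcal{S}$ is closed under direct products. It contains the virtually polycyclic groups and the lamplighter groups $B\wr\ZZ$ with $B$ finite abelian.
\end{cor}

Thus $\mathcal{S}$ is the largest class of stable amenable groups which contains the finite groups and is closed under direct products.

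\subsection*{Almost commuting involutions}
Here is the combinatorial content of Theorem \ref{thm:main} for $H=\ZZ/2\ZZ$. Take an almost-homomorphism of $G\times\ZZ/2\ZZ$ witnessing instability, and correct it on each of the two stable factors separately. This gives the following.

\begin{cor}
There are homomorphisms $\rho_i:G\to\Sym(n_i)$ and involutions $\iota_i\in\Sym(n_i)$ with
$$ d\big(\rho_i(g)\iota_i,\iota_i\rho_i(g)\big)\to0\quad\forall g\in G, $$
which cannot be made to commute by asymptotically negligible changes of the homomorphisms and the involutions.
\end{cor}

\subsection*{Weiss approximations}
Levit and Lubotzky \cite{LL1} approximate a subgroup of the lamplighter group by cutting it down to a long window and then repeating the window periodically. The window determines a F{\o}lner set which is also a transversal. For this reason a typical conjugate of the periodic subgroup resembles a typical conjugate of the original one. They call this a \emph{Weiss approximation}, after \cite{We}.

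We use the same idea, with one change: each copy of the window is conjugated by a permutation of its own before the copies are joined. Local statistics do not notice this. However, the copies now generate a full alternating group, and this destroys the symmetries which a commuting factor would need. The joined action is an action of a larger group, which has new invariant random subgroups. So we repeat the procedure and pass to a limit. Our approximations must be uniform in the invariant random subgroup, and we therefore average over it in place of using the pointwise ergodic theorem.

The limit is a diagonal product. Such groups go back to Neumann \cite{Ne}, and stable ones are constructed in \cite{LL2,Br,AL}. Taking a limit while keeping longer and longer relations is familiar from the construction of amenable lacunary hyperbolic groups in \cite{OOS}.

\subsection*{Outline of the paper}
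Two general lemmas are proved in \S\ref{sec:irs}. In \S\ref{sec:blocks} we introduce a family of generalized lamplighter groups, and in \S\ref{sec:weiss} we approximate the invariant random subgroups of one member by finite actions of another. The group $G$ is constructed in \S\ref{sec:limit}, and Theorem \ref{thm:main} is proved in \S\ref{sec:unstable}. Theorem \ref{thm:reduction} and Corollary \ref{cor:class} are proved in \S\ref{sec:reduction}, which is independent of \S\S\ref{sec:blocks}--\ref{sec:unstable}.

\subsection*{Open problems and questions}
We do not know whether a finitely presented stable amenable group can lie outside $\mathcal{S}$. Nor do we know whether an amenable group belongs to $\mathcal{S}$ provided that all of its finite index subgroups are stable.

\vspace{7pt}
\emph{Intervals are intervals of integers. We use freely the standard fact that a subdirect product of finitely many non-abelian finite simple groups projects isomorphically onto the direct product of some of them.}

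\section{Invariant random subgroups}\label{sec:irs}

Let $\Gamma$ be a finitely generated group and let $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ be its compact space of subgroups. An \emph{invariant random subgroup} is a Borel probability measure on $\Sub(\Gamma)$ which is invariant under conjugation. These form a weak-$*$ compact convex set $\IRS(\Gamma)$. We say that $\mu\in\IRS(\Gamma)$ has \emph{finite index} if $\mu$-almost every subgroup does, and that $\mu$ is \emph{co-sofic} if it is a limit of invariant random subgroups of finite index. The co-sofic ones form a closed convex set. Hence $\mu$ is co-sofic if almost all of its ergodic components are.

For a finite subset $\Phi\subset\Gamma$, let $d_\Phi(\mu,\nu)$ be the total variation distance between the laws of $K\cap\Phi$ under $\mu$ and under $\nu$. These pseudometrics define the weak-$*$ topology. If $R$ is normal in $\Gamma$, we identify $\IRS(\Gamma/R)$ with the closed set of those $\mu\in\IRS(\Gamma)$ for which almost every subgroup contains $R$.

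\subsection*{Quotients}
The first lemma is well known.

\begin{lemma}\label{lem:quotient}
If $\Gamma$ is stable and $R$ is a normal subgroup which is finitely generated as a group, then $\Gamma/R$ is stable.
\end{lemma}

\begin{proof}
Pull an almost-homomorphism of $\Gamma/R$ back to $\Gamma$ and let $\rho_i$ be nearby homomorphisms. Each generator of $R$ fixes a proportion of the points tending to one, and hence so does all of $\rho_i(R)$. The fixed set of $\rho_i(R)$ is $\Gamma$-invariant. Replace $\rho_i$ by the trivial action on its complement.
\end{proof}

\subsection*{Commuting conjugates}
The second lemma is a form of the double commutator argument, which was applied to invariant random subgroups by Zheng \cite{Zh}.

\begin{lemma}\label{lem:commutator}
Let $\mu\in\IRS(\Gamma)$, $g\in\Gamma$ and $\Delta\le\Gamma$. Assume that the subgroups $\Delta_j=g^j\Delta g^{-j}$ commute with each other for distinct $j\in\ZZ$. Then $\mu$-almost every subgroup containing $g$ contains $[\Delta,\Delta]$.
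\end{lemma}

\begin{proof}
Fix $w\in\Delta$ and write $w_j=g^jwg^{-j}$ and $x_{ij}=w_i^{-1}w_j$. Let $Y$ be the set of subgroups which contain $g$, but do not contain $x_{ij}gx_{ij}^{-1}$ for any pair of distinct even integers $i,j$. The sets $w_iYw_i^{-1}$ with $i$ even are pairwise disjoint, so that $\mu(Y)=0$. Therefore almost every subgroup $K$ containing $g$ contains an element of the form
$$ x_{ij}gx_{ij}^{-1}g^{-1}=w_i^{-1}w_jw_{j+1}^{-1}w_{i+1}. $$
The four indices here are distinct. Conjugate by a power of $g$ to move the smallest or the largest index to zero, and invert if necessary. We find that $K$ contains elements $wu^+$ and $wu^-$ with $u^+\in\langle\Delta_j:j>0\rangle$ and $u^-\in\langle\Delta_j:j<0\rangle$.

This holds almost surely for all $w\in\Delta$ at once. It remains to note that $[wu^+,w'u^-]=[w,w']$ for all $w,w'\in\Delta$ and all $u^\pm$ as above.
\end{proof}

\section{Block groups}\label{sec:blocks}

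Let $A=\Alt(5)$ and let $\Pi=A*\langle t\rangle$ be its free product with an infinite cyclic group. Denote $A_i=t^iAt^{-i}$. For $I\subset\ZZ$ let $\Pi_I$ be generated by the subgroups $A_i$ with $i\in I$. The group $\Pi_\ZZ$ is the free product of the $A_i$'s, and $\Pi=\Pi_\ZZ\rtimes\langle t\rangle$. All groups constructed below are quotients of $\Pi$.

\subsection*{Blocks and their positions}
Recall that a finite group is \emph{quasi-simple} if it is perfect and is simple modulo its center.

\begin{definition}
A \emph{block} $b$ consists of a finite quasi-simple group $\Lambda_b$, a length $m_b\ge 1$, and homomorphisms $b_i:A\to\Lambda_b$ for $0\le i<m_b$ whose images generate $\Lambda_b$. Each block is declared to be either \emph{isolated} or \emph{periodic}. For a periodic block we require that $\Lambda_b$ is an alternating group, that $m_b$ is prime, and that at least one $b_i$ is trivial.
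\end{definition}

The \emph{degree} of a periodic block is the degree of its alternating group. The \emph{initial block} is the isolated block with $\Lambda_b=A$, $m_b=1$ and $b_0=\mathrm{id}$. A \emph{system} is a finite set $\BB$ of blocks which contains the initial block, and in which the simple groups $\Lambda_b/\mathrm{Z}(\Lambda_b)$ are pairwise non-isomorphic.

Each block has a space of \emph{positions} $\mathcal{X}_b\subset\{0,1\}^\ZZ$. The positions of an isolated block are the singletons. The positions of a periodic block are the non-empty sets $(s+m_b\ZZ)\cap J$, where $s\in\ZZ$ and $J$ is a finite or infinite interval. In either case $\mathcal{X}_b\cup\{\emptyset\}$ is compact, invariant under translations, and closed under intersection with intervals.

A position $S$ determines a surjective homomorphism
$$ b_S:\Pi_\ZZ\to\Lambda_b. $$
It is given by $b_S(t^{s+i}at^{-s-i})=b_i(a)$ for $s\in S$, $0\le i<m_b$ and $a\in A$, and it is trivial on all remaining free factors.

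\subsection*{The group of a system}
Let $N_b$ be the group of locally constant, compactly supported functions $\mathcal{X}_b\to\Lambda_b$. We extend such functions by $f(\emptyset)=1$, so that $f(S)$ depends only on $S\cap J$ for some finite interval $J$. Given a system $\BB$, set
$$ N(\BB)=\prod_{b\in\BB}N_b\quad\text{and}\quad\Gamma(\BB)=N(\BB)\rtimes\langle t\rangle, $$
where $(tft^{-1})(S)=f(S-1)$. The group $N(\BB)$ is locally finite and perfect. There is a homomorphism
$$ \theta:\Pi\to\Gamma(\BB) $$
which fixes $t$ and takes $y\in\Pi_\ZZ$ to the tuple of functions $S\mapsto b_S(y)$. Its kernel is denoted by $R(\BB)$. Note that $R(\BB)\le\Pi_\ZZ$, and that $R(\BB')\le R(\BB)$ whenever $\BB\subset\BB'$.

To see that $\theta$ is onto we need a lemma of Stone--Weierstrass type.

\begin{lemma}\label{lem:SW}
Let $\mathcal{X}$ be a locally compact, totally disconnected Hausdorff space with a locally constant assignment $x\mapsto\Lambda_x$ of non-abelian finite simple groups. Let $P$ be a group of locally constant, compactly supported functions $f$ with $f(x)\in\Lambda_x$. If the evaluation maps $P\to\Lambda_x$ are surjective and have pairwise distinct kernels, then $P$ contains all such functions.
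\end{lemma}

\begin{proof}
The group $P$ is locally finite. Fix a compact open set $B$ and let $P_B$ be the normal subgroup of the elements of $P$ supported in $B$.

We claim that $P_B$ maps onto $\Lambda_x$ for each $x\in B$. Choose a finite subgroup $Q_0\le P$ mapping onto $\Lambda_x$. The kernels at $x$ and at any other point $x'$ are distinct maximal normal subgroups. So the kernel at $x'$ contains a finite subgroup $Q_{x'}$ mapping onto $\Lambda_x$, and $Q_{x'}$ vanishes on a neighborhood of $x'$. Finitely many of these neighborhoods cover the compact set $\mathrm{supp}(Q_0)\setminus B$. The iterated commutator of $Q_0$ with the corresponding subgroups lies in $P_B$. It maps onto $\Lambda_x$ since $\Lambda_x$ is perfect. This proves the claim.

Now let $f\in P$. By compactness, $f$ lies in a finite subgroup $Q\le P$ such that $Q\cap P_B$ maps onto $\Lambda_x$ for every $x\in B$. The restriction $Q|_B$ is a subdirect product of non-abelian simple groups, and hence is the direct product of some of them. Its normal subgroup $(Q\cap P_B)|_B$ maps onto every factor, so it is all of $Q|_B$. Thus the function which equals $f$ on $B$ and is trivial elsewhere belongs to $P$.

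An arbitrary locally constant, compactly supported function agrees near each point with some element of $P$. It is therefore a product of finitely many functions of the kind just obtained.
\end{proof}

\begin{prop}\label{prop:onto}
The homomorphism $\theta$ is surjective.
\end{prop}

\begin{proof}
Since $N(\BB)$ is perfect it suffices to show that $\Pi_\ZZ$ maps onto its quotient by the center. We apply Lemma \ref{lem:SW} to the disjoint union of the spaces $\mathcal{X}_b$, with the groups $\Lambda_b/\mathrm{Z}(\Lambda_b)$. Evaluations belonging to different blocks have non-isomorphic images, and hence distinct kernels.

Fix a block $b$ and let $T=\{i: b_i\text{ is non-trivial}\}$. As $A$ is simple, the kernel of the evaluation at $S$ determines the set $S+T$, which consists of those $i$ for which $A_i$ is not contained in this kernel. So we need to check that $S+T$ determines $S$. It determines whether $\min S$ and $\max S$ exist, and if so their values. This is enough unless $S$ is a full coset of $m_b\ZZ$. In that case use the facts that $m_b$ is prime and that $T$ is a non-empty proper subset of $[0,m_b)$.
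\end{proof}

\subsection*{Retractions}
For a finite interval $J$ define an endomorphism $\rho_J$ of $N(\BB)$ by $(\rho_Jf)(S)=f(S\cap J)$. This is a retraction onto a finite perfect subgroup $E_J$, namely the product of one copy of $\Lambda_b$ for each $b\in\BB$ and each position $S\in\mathcal{X}_b$ contained in $J$.

Let $w=\max_{b\in\BB}m_b$. The values at $S$ of the functions in $\theta(A_i)$ depend only on $S\cap(i-w,i]$. Therefore, for $J=[0,n)$,
\begin{equation}\label{eq:retraction}
\rho_J\theta=\theta\ \text{ on }\Pi_{[w,n)}\qquad\text{and}\qquad\rho_J\theta(A_i)=1\ \text{ for }i\notin[0,n+w).
\end{equation}

\subsection*{A dichotomy for invariant random subgroups}

\begin{prop}\label{prop:dichotomy}
Let $\mu\in\IRS(\Gamma(\BB))$. Then $\mu$-almost every subgroup is either contained in $N(\BB)$ or has finite index.
\end{prop}

\begin{proof}
Let $U\le N(\BB)$ consist of the elements that are trivial at all the full cosets $s+m_b\ZZ$ of all the periodic blocks $b$. It has finite index in $N(\BB)$.

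For $b\in\BB$ and $s\in\ZZ$ let $\Delta^-_{b,s}$ and $\Delta^+_{b,s}$ be the subgroups of $N_b$ consisting of the functions supported on the compact open sets $\{S:\min S=s\}$ and $\{S:\max S=s\}$, respectively. These groups are perfect and are normal in $N(\BB)$. They generate $U$. Indeed, suppose that $f\in U\cap N_b$ depends only on $S\cap J$. If $S$ has no endpoint in $J$ then $S\cap J$ is either empty or is the intersection of $J$ with a full coset, and so $f(S)=1$.

Let $g\in\Gamma(\BB)\setminus N(\BB)$ have $t$-exponent $e\neq0$. Conjugation by $g^j$ takes $\Delta^\pm_{b,s}$ to $\Delta^\pm_{b,s+je}$. For a fixed sign these groups have pairwise disjoint supports, and so they commute. By Lemma \ref{lem:commutator} almost every subgroup containing $g$ contains $U$, and hence has finite index. There are only countably many choices of $g$.
\end{proof}

\section{Weiss approximations}\label{sec:weiss}

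We say that a system $\BB'\supset\BB$ is an \emph{$r$-extension} of $\BB$ if
$$ R(\BB')\cap\Pi_{[0,r)}=R(\BB)\cap\Pi_{[0,r)}. $$
For this it suffices that for each new block $b$ and each position $S$, the map $b_S$ agrees on $\Pi_{[0,r)}$ with some homomorphism of $\Pi_\ZZ$ that is trivial on $R(\BB)$.

The following is the main step of the construction.

\begin{prop}\label{prop:weiss}
Let $\BB$ be a system, let $r,k\in\NN$ and $0<\varepsilon<1$, and let $\Phi\subset\Pi$ be finite. There is an $r$-extension $\BB'$ of $\BB$, obtained by adding periodic blocks of degree at least $k$, such that for every $\mu\in\IRS(\Gamma(\BB))$ there is some $\nu\in\IRS(\Gamma(\BB'))$ of finite index with $d_\Phi(\mu,\nu)<\varepsilon$.
\end{prop}

\begin{proof}
Choose $s\in\NN$ such that $\Phi\cap\Pi_\ZZ\subset\Pi_{[-s,s]}$ and all elements of $\Phi$ have $t$-exponent in $[-s,s]$. Let $w=\max_{b\in\BB}m_b$. Choose $n$ so large that $n'=n+w+r$ satisfies
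\begin{equation}\label{eq:n}
\frac{n-w-2s}{n'}>1-\frac{\varepsilon}{2}.
\end{equation}
Write $E=E_{[0,n)}$ and $\rho=\rho_{[0,n)}$, and let $\theta:\Pi\to\Gamma(\BB)$ be the quotient map.

\vspace{5pt}
\emph{The new blocks.} For each proper subgroup $L<E$ let $X_L$ be a disjoint union of copies of the $E$-set $E/L$. Choose the numbers of copies so that the sizes $|X_L|$ are at least $\max(k,5)$, and the groups $\Alt(X_L)$ are isomorphic neither to one another nor to the simple groups occurring in $\BB$. As $E$ is perfect, the action is a non-trivial homomorphism $\alpha_L:E\to\Alt(X_L)$.

Choose a prime $m>s$ so large that $e=\lfloor m/n'\rfloor$ satisfies
\begin{equation}\label{eq:m}
\frac{en'}{m}>1-\frac{\varepsilon}{2}\qquad\text{and}\qquad e\ge|\Alt(X_L)|\quad\forall L<E.
\end{equation}
For each $L$ let $\gamma_0,\ldots,\gamma_{e-1}$ be a list, possibly with repetitions, of all elements of $\Alt(X_L)$. Define a periodic block $b^L$ with group $\Alt(X_L)$ and length $m$ by
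$$ b^L_{jn'+i}(a)=\gamma_j\,\alpha_L\rho\theta(t^iat^{-i})\,\gamma_j^{-1}\qquad(0\le j<e,\ \ 0\le i<n',\ \ a\in A), $$
and let $b^L_i$ be trivial for $en'\le i<m$. By Proposition \ref{prop:onto} and Equation \eqref{eq:retraction}, the images of these homomorphisms generate a group containing all conjugates of $\alpha_L(E)$. This group is $\Alt(X_L)$. Each of the $e$ copies ends with $r$ trivial homomorphisms. So $b^L$ is indeed a periodic block. Let $\BB'$ be obtained by adding all the $b^L$ to $\BB$.

Let $S$ be a position of $b^L$. The map $b^L_S$ is trivial on $A_i$ unless $i$ lies in one of the intervals $[v,v+n+w)$ with $v\in S+\{0,n',\ldots,(e-1)n'\}$. Any two of these intervals are separated by at least $r$ indices, so $[0,r)$ meets at most one of them. By Equation \eqref{eq:retraction}, the restriction of $b^L_S$ to $\Pi_{[0,r)}$ is either trivial or agrees with a homomorphism of the form
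$$ y\mapsto\gamma_j\,\alpha_L\rho\theta(t^{-v}yt^v)\,\gamma_j^{-1}. $$
The latter is trivial on $R(\BB)$. Hence $\BB'$ is an $r$-extension.

\vspace{5pt}
\emph{The approximation.} By Proposition \ref{prop:dichotomy}, the measure $\mu$ is a convex combination of an invariant random subgroup of finite index and one supported on subgroups of $N(\BB)$. The first is also an invariant random subgroup of $\Gamma(\BB')$ of finite index. So we may assume that $\mu$-almost every subgroup is contained in $N(\BB)$.

For $L<E$ let $\Pi$ act on $Y_L=X_L\times\ZZ/m\ZZ$ by
$$ t(x,i)=(x,i+1)\qquad\text{and}\qquad y(x,i)=\big(b^L_{i+m\ZZ}(y)x,\,i\big)\quad\forall y\in\Pi_\ZZ. $$
This action factors through $\Gamma(\BB')$. For $L=E$ let $X_L$ be a single point, and let $\Pi_\ZZ$ act trivially on $Y_L=X_L\times\ZZ/m\ZZ$. Now sample a subgroup $K$ according to $\mu$, put $L=K\cap E$, and take the stabilizer of a uniformly random point $(x,i)\in Y_L$. Its law $\nu$ is an invariant random subgroup of $\Gamma(\BB')$ of finite index.

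Call $i\in\ZZ/m\ZZ$ \emph{good} if $-i\equiv jn'+u \pmod m$ for some $0\le j<e$ and $w+s\le u<n-s$. By Equations \eqref{eq:n} and \eqref{eq:m} the proportion of good residues exceeds $1-\varepsilon$. It suffices to show that, conditioned on a good residue $i$, the intersection of the stabilizer with $\Phi$ has the same law as it does under $\mu$.

An element of $\Phi\setminus\Pi_\ZZ$ fixes no point of $Y_L$, since $m>s$. Its image lies in no subgroup of $N(\BB)$. So such elements can be ignored. For $y\in\Phi\cap\Pi_\ZZ$ we have $t^uyt^{-u}\in\Pi_{[w,n)}$. By Equation \eqref{eq:retraction} the element $\theta(t^uyt^{-u})$ belongs to $E$. Moreover $y$ fixes $(x,i)$ if and only if $\theta(t^uyt^{-u})$ fixes $\gamma_j^{-1}x$, where we take $\gamma_j=1$ if $L=E$.

The stabilizer in $E$ of a uniformly random point of $X_L$ is a uniformly random $E$-conjugate of $L=K\cap E$. As $\mu$ is $E$-invariant, it has the same law as $K\cap E$. Thus the set of those $y\in\Phi\cap\Pi_\ZZ$ which fix $(x,i)$ has the law of
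$$ \{y\in\Phi\cap\Pi_\ZZ:\theta(t^uyt^{-u})\in K\}. $$
As $\mu$ is $t$-invariant, this is the law of $\{y\in\Phi\cap\Pi_\ZZ:\theta(y)\in K\}$, as required.
\end{proof}

\subsection*{Adding a center}
For each prime $p$ fix a prime $q\equiv1\pmod p$ and put $\Lambda(p)=\mathrm{SL}_{5p}(\mathbb{F}_q)$. This group is quasi-simple and has a central element of order $p$. The simple quotients of the groups $\Lambda(p)$ are pairwise non-isomorphic, and none of them is alternating.

\begin{lemma}\label{lem:center}
Let $\BB$ be a system in which the simple quotient of $\Lambda(p)$ does not occur, and let $r\in\NN$. There is an $r$-extension of $\BB$ obtained by adding one isolated block with group $\Lambda(p)$.
\end{lemma}

\begin{proof}
Embed $A$ in $\Lambda(p)$ by permutation matrices. The conjugates of this subgroup generate $\Lambda(p)$. Let $b_0,b_r,b_{2r},\ldots$ run over all conjugates of the embedding, and let the remaining $b_i$ be trivial. For any position $S$, the map $b_S$ is non-trivial on at most one of the free factors of $\Pi_{[0,r)}$. Its restriction to $\Pi_{[0,r)}$ therefore factors through the evaluation at some position of the initial block.
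\end{proof}

\section{A stable limit}\label{sec:limit}

Fix finite sets $\Phi_1\subset\Phi_2\subset\cdots$ exhausting $\Pi$, and let $p_1,p_2,\ldots$ be the primes. We define systems $\BB_1\subset\BB_2\subset\cdots$ and integers $r_1<r_2<\cdots$ inductively. Denote $R_k=R(\BB_k)$ and $\Gamma_k=\Gamma(\BB_k)=\Pi/R_k$. The system $\BB_1$ consists of the initial block.

Suppose that $\BB_k$ has been defined. Let $R_k^{(r)}$ be the normal closure of $R_k\cap\Pi_{[0,r)}$ in $\Pi$. These subgroups increase to $R_k$ as $r\to\infty$. So the compact sets $\IRS(\Pi/R_k^{(r)})$ decrease to $\IRS(\Gamma_k)$. In addition, there are only finitely many homomorphisms from $\Pi$ to $\Sym(k)$. We may therefore choose $r_k$, larger than the previous ones, such that
\begin{enumerate}
\item[(a)] every element of $\IRS(\Pi/R_k^{(r_k)})$ is at $d_{\Phi_k}$-distance less than $1/k$ from an element of $\IRS(\Gamma_k)$, and
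\item[(b)] every homomorphism $\Pi\to\Sym(k)$ which is trivial on $R_k^{(r_k)}$ is trivial on $R_k$.
\end{enumerate}
Apply Proposition \ref{prop:weiss} and then Lemma \ref{lem:center}. We obtain an $r_k$-extension $\BB_{k+1}$ of $\BB_k$ such that
\begin{enumerate}
\item[(c)] every element of $\IRS(\Gamma_k)$ is at $d_{\Phi_k}$-distance less than $1/k$ from an element of $\IRS(\Gamma_{k+1})$ of finite index, and
\item[(d)] $\BB_{k+1}\setminus\BB_k$ consists of periodic blocks of degree at least $k$ and of one isolated block with group $\Lambda(p_k)$.
\end{enumerate}
Finally, define
$$ G=\Pi/R\qquad\text{where}\qquad R=\bigcap_kR_k. $$

\begin{theorem}\label{thm:stable}
The group $G$ is (locally finite)-by-$\ZZ$ and stable. Every homomorphism from $G$ to a finite group factors through $\Gamma_k$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Every later system is an $r_k$-extension of $\BB_k$. Hence
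$$ R\cap\Pi_{[0,r_k)}=R_k\cap\Pi_{[0,r_k)}\qquad\text{and}\qquad R_k^{(r_k)}\le R\le R_k. $$
The image of $\Pi_{[0,r_k)}$ in $G$ is thus isomorphic to its image in $\Gamma_k$, which is finite. It follows that $\Pi_\ZZ/R$ is locally finite, and in particular that $G$ is amenable. The statement on finite groups follows from (b).

Let $\mu\in\IRS(G)$. Then $\mu\in\IRS(\Pi/R_k^{(r_k)})$ for all $k$. By (a) and (c) there is some $\nu_k\in\IRS(\Gamma_{k+1})\subset\IRS(G)$ of finite index with $d_{\Phi_k}(\mu,\nu_k)<2/k$. So $\mu$ is co-sofic, and $G$ is stable by Theorem \ref{thm:BLT}.
\end{proof}

\section{Instability of the products}\label{sec:unstable}

The isolated blocks supply central elements in infinite sections of $G$. We show that in finite quotients these elements can be placed inside products of large alternating groups by using boundedly many conjugates. This is incompatible with the stability of $G\times F$ for a non-trivial finite group $F$.

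\subsection*{Conjugates in alternating groups}
We need the following result \cite[Theorem 1.1]{LS}.

\begin{theorem}[Liebeck--Shalev]\label{thm:LS}
There is an absolute constant $c_0$ such that every non-trivial conjugacy class $\mathcal{C}$ of a non-abelian finite simple group $\Lambda$ satisfies $\mathcal{C}^j=\Lambda$ for all $j\ge c_0\log|\Lambda|/\log|\mathcal{C}|$.
\end{theorem}

\begin{lemma}\label{lem:alt}
For every $s\ge5$ there is some $\kappa\in\NN$ with the following property. If $n\ge s$ and $1\neq z\in\Alt(n)$, then there are $\kappa$ conjugates of $z$ in $\Alt(n)$, not necessarily distinct and with $z$ among them, which generate a subgroup isomorphic to $\Alt(l)$ for some $l\ge s$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a set of size $l=\max(s,|\mathrm{supp}(z)|)$ containing the support of $z$. We show that $\Alt(\Omega)$ is generated by boundedly many conjugates of $z$. For bounded $l$ this follows from simplicity. So assume that $l$ is large, and in particular that $z$ has no fixed points in $\Omega$. If $z$ has $c_j$ cycles of length $j$, then its centralizer in $\Sym(\Omega)$ has order
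$$ \prod_{j\ge2}j^{c_j}c_j!\le2^l\lfloor l/2\rfloor!. $$
Hence its conjugacy class in $\Alt(\Omega)$ has at least $|\Alt(\Omega)|^{1/3}$ elements. By Theorem \ref{thm:LS} every element of $\Alt(\Omega)$ is a product of boundedly many conjugates of $z$. The group $\Alt(\Omega)$ is generated by two elements.
\end{proof}

\subsection*{An invariant random subgroup which is not co-sofic}

\begin{prop}\label{prop:unstable}
The group $G\times F$ is not stable for any non-trivial finite group $F$.
\end{prop}

\begin{proof}
Choose an element $c\in F$ of prime order $p$ and an integer $s\ge5$ with $|\Alt(s)|>|F|$. Let $\kappa$ be given by Lemma \ref{lem:alt}. Fix $k_0\ge s$ such that $\BB_{k_0}$ contains the isolated block $b$ with group $\Lambda(p)$. Let $\zeta\in\Lambda(p)$ be central of order $p$.

The group $G$ surjects onto $N_b\rtimes\langle t\rangle\cong\Lambda(p)\wr\ZZ$. Let $K\le G$ be the preimage of the normal subgroup $\bigoplus_\ZZ\langle\zeta\rangle$. Multiplying the coordinates and identifying $\zeta$ with $c$ gives a homomorphism $\varphi:K\to F$ which is invariant under conjugation by $G$. Its graph is a subgroup of $G\times F$ normalized by $G$. Let $\nu\in\IRS(G\times F)$ be the uniform measure on the finite conjugacy class of this graph.

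By Proposition \ref{prop:onto} there is an element $z\in G$ whose image in $\Gamma_{k_0}$ lies in $N_b$, takes the value $\zeta$ at the position $\{0\}$ and is trivial elsewhere. Then $z\in K$ and $\varphi(z)=c$. So the clopen set
$$ \mathcal{O}=\{D\le G\times F\;:\;D\cap F=1\ \text{ and }\ (z,f)\in D\text{ for some }f\neq1\} $$
satisfies $\nu(\mathcal{O})=1$. We will show that $\nu'(\mathcal{O})\le1-1/\kappa$ for every $\nu'\in\IRS(G\times F)$ of finite index. Thus $\nu$ is not co-sofic, and Theorem \ref{thm:BLT} applies.

\vspace{5pt}
We first claim that for every finite quotient $\pi:G\to P$ there are elements $y_1=1,y_2,\ldots,y_\kappa\in G$ such that the group
$$ Q=\langle\pi(y_izy_i^{-1}):1\le i\le\kappa\rangle $$
has no non-trivial homomorphism to $F$.

By Theorem \ref{thm:stable} the map $\pi$ factors through $\Gamma_k$ for some $k\ge k_0$. It is trivial on $N_{b'}$ for every isolated block $b'\in\BB_k$. Indeed, $\pi(t)$ has finite order, so each coordinate subgroup of $N_{b'}=\bigoplus_\ZZ\Lambda_{b'}$ has the same image as another one. This image is abelian and perfect, and hence trivial.

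Consider the components of the image of $z$ in $\Gamma_k$ at the periodic blocks. These are trivial for the blocks of $\BB_{k_0}$, and all other periodic blocks have degree at least $s$ by (d). Apply Lemma \ref{lem:alt} to each of the finitely many non-trivial values taken by these components, and use the resulting conjugating elements on the corresponding compact open level set. This defines functions $\bar y_1=1,\bar y_2,\ldots,\bar y_\kappa\in N(\BB_k)$, which we take to be trivial elsewhere. The conjugates of $z$ by these functions generate a group whose projection to the periodic blocks is a subdirect product of groups $\Alt(l)$ with $l\ge s$. This projection is a direct product of such groups, so it has no non-trivial homomorphism to $F$. It surjects onto $Q$, where $y_i\in G$ is a lift of $\bar y_i$ and $y_1=1$. This proves the claim.

\vspace{5pt}
To bound $\nu'(\mathcal{O})$ we may assume that $\nu'$ is the uniform measure on one conjugacy class of subgroups of finite index. These subgroups all contain a normal subgroup $G_1$ of finite index in $G$. Take $y_1,\ldots,y_\kappa$ as in the claim for $P=G/G_1$.

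Suppose that $\nu'(\mathcal{O})>1-1/\kappa$. By invariance, some subgroup $D$ in the support of $\nu'$ satisfies $y_i^{-1}Dy_i\in\mathcal{O}$ for all $i$. As $D\cap F=1$, the subgroup $D$ is the graph of a homomorphism $\psi$ from a subgroup of $G$ to $F$. The domain of $\psi$ contains all of the elements $y_izy_i^{-1}$, and $\psi(z)\neq1$. Moreover $\psi$ is trivial on $G_1$. So $\psi$ induces a non-trivial homomorphism $Q\to F$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is finitely generated, amenable and stable by Theorem \ref{thm:stable}. Suppose that $G\times H$ is stable, where $H$ is non-trivial, finitely generated and sofic. Then $H$ is stable by Lemma \ref{lem:quotient}. A stable sofic group is residually finite \cite{GR}, so $H$ has a non-trivial finite quotient $F=H/H_0$. The subgroup $H_0$ is finitely generated. Another application of Lemma \ref{lem:quotient} shows that $G\times F$ is stable, contradicting Proposition \ref{prop:unstable}.
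\end{proof}

\section{Reduction to finite factors}\label{sec:reduction}

In this section $G$ and $H$ are arbitrary finitely generated groups. For a subgroup $D\le G\times H$ denote
$$ K(D)=\mathrm{pr}_H(D),\qquad M(D)=D\cap H\qquad\text{and}\qquad C(D)=K(D)/M(D). $$
By Goursat's lemma $C(D)$ is also isomorphic to $\mathrm{pr}_G(D)/(D\cap G)$, and so it is a section of both factors. We call it the \emph{Goursat quotient} of $D$. For $g\in G$ the fiber $D_g=\{h:(g,h)\in D\}$ is either empty or an element of $C(D)$.

\subsection*{Making the Goursat quotient finite}

\begin{prop}\label{prop:finite goursat}
Every $\mu\in\IRS(G\times H)$ is a limit of invariant random subgroups whose Goursat quotient is almost surely finite.
\end{prop}

\begin{proof}
Disintegrate $\mu=\int\mu_y\,\mathrm{d}\eta(y)$ along the Borel map $D\mapsto y=(K(D),M(D))$. Conjugation by $G$ fixes $y$, and conjugation by $H$ conjugates it. By uniqueness of the disintegration, conjugation by $(g,h)$ takes $\mu_y$ to $\mu_{hyh^{-1}}$ for almost every $y$.

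Fix a finite set $\Phi\subset G$. For $y=(K,M)$ define a function on $K/M$ by
$$ \omega_y(c)=\sum_{g\in\Phi}\mu_y\{D:D_g=c\}. $$
It has total mass at most $|\Phi|$ and is $H$-equivariant in $y$. Since $K$ fixes $y$, the function $\omega_y$ is constant on the conjugacy classes of $K/M$. So for $\delta>0$ the set $\{\omega_y\ge\delta\}$ is finite and invariant under conjugation. Let $K^\delta/M$ be the subgroup that it generates. This subgroup is finitely generated and its center has finite index. Hence it is residually finite. Let $M^{\delta,n}/M$ be the intersection of its subgroups of index at most $n$. Then $M^{\delta,n}$ is normal of finite index in $K^\delta$, and $\bigcap_nM^{\delta,n}=M$. Define
$$ D^\delta=D\cap(G\times K^\delta)\qquad\text{and}\qquad D^{\delta,n}=D^\delta\cdot(1\times M^{\delta,n}). $$
These subgroups depend measurably and equivariantly on $D$, so their laws are invariant random subgroups. The Goursat quotient of $D^{\delta,n}$ is the finite group $K^\delta/M^{\delta,n}$, and $D^{\delta,n}$ decreases to $D^\delta$ as $n\to\infty$. Finally, the probability that $D^\delta$ and $D$ differ inside $\Phi\times H$ is at most
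$$ \int\sum_{c\,:\,\omega_y(c)<\delta}\omega_y(c)\;\mathrm{d}\eta(y). $$
This tends to zero with $\delta$ by dominated convergence. As $\Phi$ was arbitrary, the result follows.
\end{proof}

\subsection*{Separating the two factors}
For a finite group $C$ and subgroups $D_1\le G\times C$ and $D_2\le H\times C$ define
$$ D_1\circ D_2=\{(g,h)\;:\;(g,c)\in D_1\text{ and }(h,c)\in D_2\text{ for some }c\in C\}. $$
This is a subgroup of $G\times H$. The map $(D_1,D_2)\mapsto D_1\circ D_2$ is $(G\times H)$-equivariant, and it is continuous since $C$ is finite. If $D_1$ and $D_2$ have finite index then so does $D_1\circ D_2$.

\begin{prop}\label{prop:separate}
Let $\mu\in\IRS(G\times H)$ be ergodic, with Goursat quotient almost surely isomorphic to the finite group $C$. Then $\mu$ is the law of $D_1\circ D_2$ for two independent invariant random subgroups $D_1$ of $G\times C$ and $D_2$ of $H\times C$.
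\end{prop}

\begin{proof}
Let $\mathcal{E}_G\subset\Sub(G\times C)$ be the Borel set of graphs of surjective homomorphisms from subgroups of $G$ onto $C$. Define $\mathcal{E}_H$ similarly. By Goursat's lemma the operation $\circ$ maps $\mathcal{E}_G\times\mathcal{E}_H$ onto the set of subgroups with Goursat quotient isomorphic to $C$, and each fiber has $|\mathrm{Aut}(C)|$ points. Lift $\mu$ using the uniform measure on the fibers. Since $\mu$ is ergodic, almost every ergodic component $\lambda$ of the lift still projects to $\mu$. Fix such a component, and let $\lambda_G$ and $\lambda_H$ be its marginals.

Disintegrate $\lambda$ over $\mathcal{E}_H$. The group $H$ acts trivially on $\mathcal{E}_G$, so the conditional measures are constant along $H$-orbits. As $\lambda_H$ is $H$-ergodic they are almost surely constant. Therefore $\lambda=\lambda_G\times\lambda_H$.

It remains to see that $\lambda_G$ and $\lambda_H$ are invariant under conjugation by $C$. Fix $c\in C$. Every $D_1\in\mathcal{E}_G$ contains $(g,c)$ for some $g\in G$, and then conjugating $D_1$ by $(1,c)$ is the same as conjugating it by $(g^{-1},1)$. So conjugation by $c$ is a Borel bijection of $\mathcal{E}_G$ which agrees with an element of $G$ on each piece of a countable Borel partition. Hence it preserves $\lambda_G$. The same argument applies to $\lambda_H$.
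\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Theorem \ref{thm:BLT} we need to show that every $\mu\in\IRS(G\times H)$ is co-sofic. By Proposition \ref{prop:finite goursat} and the ergodic decomposition we may assume that $\mu$ is as in Proposition \ref{prop:separate}. The finite group $C$ is a section of both $G$ and $H$, so $G\times C$ and $H\times C$ are stable. By Theorem \ref{thm:BLT} the laws of $D_1$ and $D_2$ are limits of invariant random subgroups $\lambda_1^{(n)}$ and $\lambda_2^{(n)}$ of finite index. The images of $\lambda_1^{(n)}\times\lambda_2^{(n)}$ under $\circ$ are invariant random subgroups of $G\times H$ of finite index, and they converge to $\mu$.
\end{proof}

\subsection*{Stable products}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Let $G,H\in\mathcal{S}$ and let $F$ be finite. Theorem \ref{thm:reduction} applies to $G$ and $H\times F$, so that $G\times H\in\mathcal{S}$. Virtually polycyclic groups are stable \cite[Corollary 8.2]{BLT}, and their class is closed under products with finite groups.

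Let $L=B\wr\ZZ=N\rtimes\langle t\rangle$ with $N=\bigoplus_\ZZ B$, let $F$ be finite, and let $\mu\in\IRS(L\times F)$ be ergodic. We show that $\mu$ is co-sofic. There are two cases.

Assume that $\mu$-almost every subgroup $D$ is not contained in $N\times F$. Then $D'=D\cap L$ is an invariant random subgroup of $L$, and almost surely it contains an element of some $t$-exponent $e\neq0$. For any invariant random subgroup of a finitely generated metabelian group, the normalizer almost surely meets the abelian normal subgroup $N$ in a subgroup $N_0$ of finite index in $N$ \cite[\S5]{LL1}. So $D'$ contains $(t^e-1)N_0$, in module notation. This has finite index in $N$. Hence $\mu$ has finite index.

Assume that $\mu$-almost every subgroup $D$ is contained in $N\times F$. Here the Weiss approximation of \cite{LL1} applies directly. The natural map $\pi_n:L\times F\to(B\wr\ZZ/n\ZZ)\times F$ takes $E_n=B^{[0,n)}\times F$ isomorphically onto $\pi_n(N\times F)$. The law of the finite index subgroup
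$$ D_n=\pi_n^{-1}\big(\pi_n(D\cap E_n)\big) $$
is invariant under $N\times F$ and under $t^n$. Averaging it over conjugation by $t^j$ with $0\le j<n$ gives some $\mu_n\in\IRS(L\times F)$. We have $D_n\cap E_n=D\cap E_n$. A given finite subset of $N\times F$ is conjugated into $E_n$ by all but boundedly many of these powers of $t$. A given element outside $N\times F$ lies in no conjugate of $D_n$ once $n$ is large. Therefore $\mu_n\to\mu$.
\end{proof}

\end{document}
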